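\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Pe}{\mathcal{P}_\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf Uniform Regularity in Parabolic Homogenization\\ by Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Geng and Shen on parabolic systems whose
coefficients oscillate periodically in space and time. These are the uniform interior
$W^{1,p}$, H\"older and Lipschitz estimates, and the uniform boundary and global estimates
in $C^1$ cylinders. Above the scale of the period we use only energy estimates for
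differences of solutions. No corrector, homogenized operator, compactness argument or
fundamental solution is needed.
\end{abstract}

\section{Introduction and statement of results}

The aim of this paper is to give a short proof of the uniform regularity estimates that
J.~Geng and Z.~Shen \cite{GS} established in parabolic homogenization. We argue as one
does for constant coefficients, with derivatives replaced by differences along the
lattice of periods.

The operators in question act on $\R^m$-valued functions of $(x,t)\in\R^{d+1}$ by
\[
\Pe u=\partial_t u-\dv(A_\e\nabla u),\qquad A_\e(x,t)=A(x/\e,t/\e^2),\quad \e>0 .
\]
The matrix $A=(a_{ij}^{\alpha\beta})$ is real and measurable, and need not be symmetric.
Our standing hypotheses are that, for some $\mu>0$,
\begin{gather}
A\xi\cdot\xi\ge\mu|\xi|^2\quad\text{and}\quad |A\xi|\le\mu^{-1}|\xi|
\qquad(\xi\in\R^{dm}),\label{ell}\\
A(\,\cdot+z)=A\qquad(z\in\mathbb{Z}^{d+1}).\label{per}
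\end{gather}
The bounded elliptic matrices of \cite{GS} satisfy \eqref{ell} once $\mu$ is decreased.
We write $A\in VMO_x$ if
\[
\sup_{(x,t)}\ \fint_t^{t+\rho^2}\!\fint_{B(x,\rho)}\fint_{B(x,\rho)}
|A(y,s)-A(z,s)|\,dy\,dz\,ds\to0\qquad\text{as }\rho\to0 .
\]
For $Q=Q_r(x_0,t_0)=B(x_0,r)\times(t_0-r^2,t_0)$, put $2Q=Q_{2r}(x_0,t_0)$.
We abbreviate
\[
[g]_{p,E}=\Big(\fint_E|g|^p\Big)^{1/p},\qquad [g]_E=[g]_{2,E},\qquad
[g]_{\infty,E}=\|g\|_{L^\infty(E)},
\]
and denote by $\|u\|_{C^{\alpha,\alpha/2}(E)}$ the supremum over $E$ of
$|u(x,t)-u(y,s)|/(|x-y|+|t-s|^{1/2})^\alpha$. The interior estimates are as follows.

\begin{theorem}\label{T1}
Assume \eqref{ell}, \eqref{per} and $A\in VMO_x$. Let $2<p<\infty$, $Q=Q_r(x_0,t_0)$
and $f\in L^p(2Q)$. Every weak solution of $\Pe u=\dv f$ in $2Q$ satisfies
\begin{equation}\label{T1a}
[\nabla u]_{p,Q}\le C\big\{r^{-1}[u]_{2Q}+[f]_{p,2Q}\big\}.
\end{equation}
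When $\alpha=1-\frac{d+2}{p}$ is positive, it also satisfies
\begin{equation}\label{T1b}
\|u\|_{C^{\alpha,\alpha/2}(Q)}\le Cr^{1-\alpha}\big\{r^{-1}[u]_{2Q}+[f]_{p,2Q}\big\}.
\end{equation}
Here $C=C(d,m,p,A)$.
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{ell}, \eqref{per} and that $A$ is H\"older continuous. Let $p>d+2$,
$Q=Q_r(x_0,t_0)$ and $F\in L^p(2Q)$. Every weak solution of $\Pe u=F$ in $2Q$ satisfies
\[
\|u\|_{C^{1,1/2}(Q)}\le C\big\{r^{-1}[u]_{2Q}+r[F]_{p,2Q}\big\},\qquad C=C(d,m,p,A).
\]
\end{theorem}

At the boundary of a domain $\Omega$ we use the sets
$\Omega_r=Q_r(x_0,t_0)\cap(\Omega\times\R)$ and
$\Delta_r=Q_r(x_0,t_0)\cap(\partial\Omega\times\R)$.

\begin{theorem}\label{T3}
Let $A$ and $p$ be as in Theorem \ref{T1}, let $\Omega$ be a bounded $C^1$ domain, and let
$x_0\in\partial\Omega$, $0<r<\diam\Omega$ and $f\in L^p(\Omega_{2r})$. If $\Pe u=\dv f$ in
$\Omega_{2r}$ and $u=0$ on $\Delta_{2r}$, then \eqref{T1a} and, for $p>d+2$, \eqref{T1b}
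hold with $\Omega_r,\Omega_{2r}$ in place of $Q,2Q$ and with $C=C(d,m,p,A,\Omega)$.
\end{theorem}

Estimates of this kind go back to M.~Avellaneda and F.~Lin \cite{AL}, who treated
elliptic systems by compactness. The proof in \cite{GS} follows their method. It
constructs correctors, proves a homogenization theorem for sequences of coefficient
matrices, and runs three compactness schemes. Theorem \ref{T2} also uses fundamental
solutions there. A later approach replaces compactness by a rate of convergence and an
iteration on the excess. For parabolic problems see \cite{ABM,GS2,GN,GSh,YZ}, which reach
settings that we do not consider. Both approaches borrow regularity from the
homogenized operator.

Our starting point is instead the proof of the interior elliptic Lipschitz estimate by
S.~Armstrong, T.~Kuusi and C.~Smart \cite[Lemma 3.4]{AKS}, which was adapted to
high-contrast systems by Shen \cite{S21}. Lattice differences of solutions are solutions,
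so Caccioppoli's inequality can be iterated and followed by a discrete Sobolev inequality.
Differences had been used earlier for Liouville theorems \cite{MS}, and in the
transverse direction for $L^2$ boundary value problems \cite{KS}; see \cite{N} for a
recent parabolic development.

Two things must be added to this idea. First, a difference in time has to count as two
derivatives. This takes one integration by parts (Lemma \ref{diff}). Second, differences
across the boundary destroy the Dirichlet condition. In a half-space we use only
tangential differences, and recover the normal component of the flux from the equation,
after averaging it over one period (Lemma \ref{layer}). The resulting constant depends on
the ellipticity but not on the length of the period. We may therefore replace a $C^1$
boundary by a nearby rational hyperplane, however large its denominator. To our knowledge
this route to the boundary estimates has not been taken before.

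The remaining steps are standard, and we include their proofs. Right-hand sides in
divergence form are handled by the real variable method of \cite{CP,S05}, and boundary
decay is converted into $L^p$ bounds as in \cite{S08,GS}. Apart from textbook facts, we quote
only the estimates at scales below $\e$ (Lemma \ref{local}). These do not involve
periodicity and are also quoted in \cite{GS}.

The global estimate of \cite{GS} follows as well.

\begin{theorem}\label{T4}
Let $A$ and $\Omega$ be as in Theorem \ref{T3}, $1<p<\infty$ and
$F\in L^p(0,T;W^{-1,p}(\Omega))$. The problem $\Pe u=F$ in $\Omega\times(0,T)$,
$u(\cdot,0)=0$, has exactly one solution in $L^p(0,T;W^{1,p}_0(\Omega))$, and
\[
\|u\|_{L^p(0,T;W_0^{1,p}(\Omega))}\le C\|F\|_{L^p(0,T;W^{-1,p}(\Omega))},
\qquad C=C(d,m,p,A,T,\Omega).
\]
\end{theorem}

\section{Weak solutions and local estimates}

This section fixes conventions and collects facts that do not depend on periodicity.

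Let $K_r(X)$ be the open ball about $X=(x,t)$ in the metric
$\max(|x-y|_\infty,|t-s|^{1/2})$. We call it a \emph{cube}, and write $K_r=K_r(0)$ and
$\lambda K_r(X)=K_{\lambda r}(X)$. When $\Omega$ is a bounded $C^1$ domain, all cubes in our
statements have radius at most $2\diam\Omega$. All constants are unchanged when $A$ is
translated, and the dilation $(x,t)\mapsto(Rx,R^2t)$ replaces $\e$ by $\e/R$.

Let $\Omega\subset\R^d$ be open and let $G$ be a bounded open cylinder. We say that
$\Pe u=\dv f+F$ \emph{in $(G,\Omega)$} if $u,\nabla u\in L^2(G)$, if
$\phi u\in L^2(\R;H^1_0(\Omega))$ for all $\phi\in C_0^\infty(G)$, and if the equation
holds weakly in $G\cap(\Omega\times\R)$. The functions $u,f,F$ are taken to be zero outside
$\Omega$. If $f=F=0$, we call $u$ a \emph{null solution}. The interior case is $\Omega=\R^d$.

Testing with $\phi^2u$ gives Caccioppoli's inequality
\begin{equation}\label{cacc}
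\sup_t\int\phi^2|u|^2dx+\int\phi^2|\nabla u|^2
\le C\int\Big\{\big(|\nabla\phi|^2+|\phi\,\partial_t\phi|\big)|u|^2
+\phi^2|f|^2+\phi^2|F||u|\Big\},
\end{equation}
in which the cut-off $\phi$ need not vanish at the top of $G$. We also use Lions'
existence theorem. If $U$ is bounded and open, $g\in L^2(a,b;H^{-1}(U))$ and $h\in L^2(U)$,
there is a unique $w\in L^2(a,b;H^1_0(U))$ with $\Pe w=g$ and $w(\cdot,a)=h$, and
\begin{equation}\label{energy}
\|\nabla w\|_{L^2}\le C(\mu)\big\{\|g\|_{L^2(a,b;H^{-1}(U))}+\|h\|_{L^2(U)}\big\}.
\end{equation}
Here $H^1_0(U)$ is normed by $\|\nabla\cdot\|_{L^2}$. When $h=0$ we call $w$ the solution
\emph{with zero data}.

In the next three lemmas, $\Omega$ is $\R^d$ or a bounded $C^1$ domain.

\begin{lemma}\label{poinc}
Let $K=K_r(X)$ and $\Pe u=\dv f+F$ in $(2K,\Omega)$. There is a constant vector $k$, equal
to zero unless $K\subset\Omega\times\R$, such that
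\[
[u-k]_K\le Cr\big\{[\nabla u]_{2K}+[f]_{2K}+r[F]_{2K}\big\}.
\]
\end{lemma}

\begin{proof}
If $K\not\subset\Omega\times\R$, then $u$ vanishes on a fixed proportion of each time slice
of $2K$, and Poincar\'e's inequality applies. Otherwise let $a(t)=\int u(x,t)\psi(x)\,dx$,
where $\psi$ is a bump function of integral one adapted to the base of $K$.
Poincar\'e's inequality gives $[u-a]_K\le Cr[\nabla u]_K$. By the equation,
$\int|a'|\,dt\le Cr\{[\nabla u]_K+[f]_K+r[F]_K\}$. Take $k$ to be any value of $a$.
\end{proof}

The following lemma lets us work with cubes instead of backward cylinders.

\begin{lemma}\label{ext}
Let $Q=Q_r(x_0,t_0)$ and $\Pe u=\dv f+F$ in $(2Q,\Omega)$. Put $f=F=0$ for $t>t_0$. Then $u$
continues to a solution in $(G,\Omega)$, where $G=B(x_0,3r/2)\times(t_0-2r^2,t_0+2r^2)$, and
\[
[\nabla u]_G\le C\big\{r^{-1}[u]_{2Q}+[f]_{2Q}+r[F]_{2Q}\big\}.
\]
\end{lemma}

\begin{proof}
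Inequality \eqref{cacc} bounds $\nabla u$ on $G\cap\{t<t_0\}$ and bounds $u(\cdot,t_0)$ in
$L^2(U)$, where $U=B(x_0,3r/2)\cap\Omega$. For $t>t_0$ use \eqref{energy} with $g=0$ and
$h=u(\cdot,t_0)$.
\end{proof}

\begin{lemma}\label{local}
Assume either that $A\in VMO_x$ and $2<q<\infty$, or that $A$ is H\"older continuous,
$\Omega=\R^d$ and $q=\infty$. Let $K$ be a cube of radius $R$ and $u$ a null solution in
$(4K,\Omega)$. Then, with $C=C(d,m,q,A,\Omega)$,
\begin{align}
[\nabla u]_{q,K}&\le C[\nabla u]_{4K}&&\text{if }R\le\e,\label{loc1}\\
[\nabla u]_{q,K}&\le C[H]_{q,K},\quad\text{where }H(X)=[\nabla u]_{K_\e(X)},
&&\text{if }R>\e.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Let $R\le\e$. Dilating $K$ to unit size does not worsen the $VMO_x$ or H\"older modulus of
$A$, and keeps the $C^1$ character of $\Omega$ under control. We then quote the classical
local estimate for null solutions in $(2K,\Omega)$,
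\[
[\nabla u]_{q,K}\le CR^{-1}[u]_{2K},
\]
whose constant depends only on $d,m,q,\mu$ and these moduli. For $q<\infty$ it is the
localized form of the $W^{1,q}$ estimates of \cite{B,Kr} for equations and of \cite{DK}
for systems. For $q=\infty$ it is contained in Schauder theory \cite{Sch}. Applying it to
$u-k$, with $k$ given by Lemma \ref{poinc} on $2K$, we get \eqref{loc1}.

If $R>\e$, then \eqref{loc1} gives $[\nabla u]_{q,K_{\e/4}(X)}\le CH(X)$ for $X\in K$. Take
the $L^q(K)$ norm in $X$ and use Fubini's theorem.
\end{proof}

Finally we recall Campanato's criterion \cite[Chapter IV]{L}. Let $Q$ be a cylinder of radius
$r$ and $0<\alpha\le1$. If $\inf_k[u-k]_{K_\rho(X)}\le M\rho^\alpha$ for all $X\in Q$ and
$\rho\le cr$, then $\|u\|_{C^{\alpha,\alpha/2}(Q)}\le C(d,\alpha,c)M$.

\section{Interior estimates above the period}

In this section only \eqref{ell} and \eqref{per} are assumed. Constants depend only on
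$d,m,\mu$ unless stated otherwise.

\begin{theorem}\label{int}
If $u$ is a null solution in $(K_R(X),\R^d)$ and $\e\le r\le R$, then
\[
[\nabla u]_{K_r(X)}\le C[\nabla u]_{K_R(X)}.
\]
\end{theorem}

The matrix $A_\e$ is invariant under the shifts $z_0=(0,\e^2)$ and $z_j=(\e e_j,0)$,
$1\le j\le d$. Define the commuting operators
\[
D_jg=\frac{g(\cdot+z_j)-g}{|z_j|},\qquad S_jg=\int_0^1g(\cdot+sz_j)\,ds,\qquad
D^I=\prod_{j\in I}D_j ,
\]
with $D^\emptyset$ the identity. Then $D_0=\partial_tS_0$, and $D_j=\partial_jS_j$ for $j\ge1$.
We treat two cases together:
\[
\Omega=\R^d,\ \ J=\{0,\dots,d\}\qquad\text{and}\qquad
\Omega=\R^d_+=\{x_d>0\},\ \ J=\{0,\dots,d-1\}.
\]

\begin{lemma}\label{diff}
Let $0<\rho<R$, and let $u$ be a null solution in $(K_R,\Omega)$. If $\e\le c(d,\rho,R)$,
$j\in J$ and $I\subset J$, then $D^Iu$ is a null solution in $(K_\rho,\Omega)$ and
\[
\|D_ju\|_{L^2(K_\rho)}+\|\nabla D^Iu\|_{L^2(K_\rho)}\le C_{\rho,R}\|\nabla u\|_{L^2(K_R)}.
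\]
\end{lemma}

\begin{proof}
It suffices to treat $I=\{j\}$ and to iterate on at most $d+1$ nested cubes. Normalize
$\|\nabla u\|_{L^2(K_R)}=1$ and let $R'=(\rho+R)/2$. By periodicity, $w=D_ju$ is a null
solution in $(K_{R'},\Omega)$. Choose $\phi\in C_0^\infty(K_{R'})$ with $0\le\phi\le1$ and
$\phi=1$ on $K_\rho$. Inequality \eqref{cacc} with the cut-off $\phi^2$ gives
\begin{equation}\label{d1}
\|\phi^2\nabla w\|_{L^2}\le C\|\phi w\|_{L^2},
\end{equation}
so we need only show that $\|\phi w\|_{L^2}\le C$. For $j\ge1$ this is clear, because
$w=S_j\partial_ju$. For $j=0$ the equation says that $w=\dv S_0(A_\e\nabla u)$ in $\Omega$.
Testing with $\phi^2w$ and using \eqref{d1}, we find
\[
\|\phi w\|_{L^2}^2=-\int S_0(A_\e\nabla u)\cdot\nabla(\phi^2w)
\le C\big\{\|\phi^2\nabla w\|_{L^2}+\|\phi w\|_{L^2}\big\}\le C\|\phi w\|_{L^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{sob}
If $\e\le r\le1/8$ and $g\in L^2(K_{1/2})$, then
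\begin{align}
\int_{K_r}|g|^2&\le Cr^{d+2}\sum_{I\subset\{0,\dots,d\}}\int_{K_{1/4}}|D^Ig|^2,\label{sob1}\\
\int_{K_r}|g|^2&\le Cr^{d+1}\sum_{I\subset\{0,\dots,d-1\}}
\int_{K_{1/4}\cap\{|x_d|<r\}}|D^Ig|^2.\label{sob2}
\end{align}
\end{lemma}

\begin{proof}
Consider first one variable. Let $h\le a\le b$, $N=\lfloor b/h\rfloor$ and
$Dg=(g(\cdot+h)-g)/h$. For $0\le k<N$ we have
$|g(s)|\le|g(s+kh)|+h\sum_{0\le i<N}|Dg(s+ih)|$. Averaging in $k$ and using the
Cauchy--Schwarz inequality gives
\[
|g(s)|^2\le C_b\,h\sum_{0\le k<N}\big(|g|^2+|Dg|^2\big)(s+kh).
\]
The intervals $(-a,a)+kh$ lie in $(-2b,2b)$ and overlap at most $3a/h$ times. Hence
\[
\int_{-a}^a|g|^2\le C_b\,a\int_{-2b}^{2b}\big(|g|^2+|Dg|^2\big).
\]
Apply this in $t$ with $(h,a,b)=(\e^2,r^2,1/64)$, and then in $x_1,x_2,\dots$ with
$(h,a,b)=(\e,r,1/8)$. Stopping after $x_{d-1}$ gives \eqref{sob2}, and after $x_d$ gives
\eqref{sob1}.
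\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{int}]
Rescale so that $K_R(X)=K_1$. We may assume that $r$, and hence $\e$, is small. Apply
\eqref{sob1} to $g=\nabla u$, and then Lemma \ref{diff}.
\end{proof}

\section{A real variable argument and proof of Theorem \ref{T1}}

Let $A$ and $q$ be as in Lemma \ref{local}. Consider the reverse H\"older inequality
\begin{equation}\label{RH}
[\nabla u]_{q,K}\le C[\nabla u]_{4K}
\quad\text{for all cubes $K$ and all null solutions $u$ in }(4K,\Omega),
\end{equation}
with $C$ independent of $\e$. \emph{It holds for $\Omega=\R^d$.} Indeed, if the radius $R$ of
$K$ is at most $\e$, this is \eqref{loc1}. If $R>\e$, Theorem \ref{int} gives
$H(X)\le C[\nabla u]_{K_R(X)}\le C[\nabla u]_{4K}$ for $X\in K$, and \eqref{loc2} applies.
For $C^1$ domains, \eqref{RH} will be proved in Section \ref{last}.

The right-hand side $\dv f$ is brought in by the argument of \cite{CP,S05}.

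\begin{theorem}\label{real}
Let $2<p<q<\infty$ and suppose that \eqref{RH} holds for $\Omega$. If $K^0$ is a cube and
$\Pe u=\dv f$ in $(8K^0,\Omega)$, then
\[
[\nabla u]_{p,K^0}\le C\big\{[\nabla u]_{8K^0}+[f]_{p,8K^0}\big\}.
\]
\end{theorem}

\begin{proof}
Let $g=|\nabla u|^2$ and $h=|f|^2$ on $8K^0$, and let both be zero elsewhere. Let $M$ be the
uncentered maximal operator over cubes, and put $E_\lambda=K^0\cap\{Mg>\lambda\}$. By the
weak $(1,1)$ bound, $|E_\lambda|<|K^0|$ for $\lambda>\lambda_0=C[\nabla u]_{8K^0}^2$. We claim
that for such $\lambda$ and all $\Lambda\ge5^{d+2}$,
\begin{equation}\label{good}
|E_{\Lambda\lambda}|\le C\Lambda^{-q/2}|E_\lambda|+|\{Mh>\Lambda^{-q/2}\lambda\}|.
\end{equation}

Subdivide $K^0$ dyadically, halving in space and quartering in time. Up to a null set, the
open set $E_\lambda$ is the disjoint union of its maximal dyadic cubes $K$. To prove
\eqref{good}, it is enough to show that $|K\cap E_{\Lambda\lambda}|\le C\Lambda^{-q/2}|K|$
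whenever $K$ contains a point where $Mh\le\Lambda^{-q/2}\lambda$.

The parent of $K$ lies in $3K$ and contains a point $Z$ with $Mg(Z)\le\lambda$. If a cube
$K'$ meets $K$ and is not contained in $3K$, then $Z\in5K'$, so
$\fint_{K'}g\le\Lambda\lambda$. Therefore
\[
K\cap E_{\Lambda\lambda}\subset\{M(g\mathbf{1}_{3K})>\Lambda\lambda\}.
\]
On $12K\subset8K^0$ write $u=v+w$, where $w$ solves $\Pe w=\dv f$ in
$12K\cap(\Omega\times\R)$ with zero data. By \eqref{energy} and \eqref{RH},
\[
[\nabla w]^2_{12K}\le C\Lambda^{-q/2}\lambda,\qquad
[\nabla v]^2_{q,3K}\le C[\nabla v]^2_{12K}\le C\lambda .
\]
Now $g\le2|\nabla w|^2+2|\nabla v|^2$ on $3K$. Use the weak $(1,1)$ bound for $M$ on the first
term and the $L^{q/2}$ bound on the second. This gives
$|K\cap E_{\Lambda\lambda}|\le C\Lambda^{-q/2}|K|$ and proves \eqref{good}.

The integrals $\mathcal{I}(s)=\int_0^s\lambda^{p/2-1}|E_\lambda|\,d\lambda$ are finite. By
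\eqref{good} and the $L^{p/2}$ bound for $M$,
\[
\mathcal{I}(s)\le\mathcal{I}(\Lambda s)\le C\Lambda^{(p-q)/2}\,\mathcal{I}(s)
+C_\Lambda\Big\{\lambda_0^{p/2}|K^0|+\int_{8K^0}|f|^p\Big\}.
\]
Fix $\Lambda$ so that $C\Lambda^{(p-q)/2}\le1/2$, and let $s\to\infty$. Since $g\le Mg$
almost everywhere, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $N=r^{-1}[u]_{2Q}+[f]_{p,2Q}$ and $r_1=r/(16\sqrt d)$. Continue $u$ to $G$ by Lemma
\ref{ext}. For $X\in Q$ we have $K_{8r_1}(X)\subset G$, so Theorem \ref{real} with $q=p+1$ gives
$[\nabla u]_{p,K_{r_1}(X)}\le CN$. A bounded number of these cubes cover $Q$, which proves
\eqref{T1a}. For $\rho\le r_1/2$, Lemma \ref{poinc} and H\"older's inequality give
\[
\inf_k[u-k]_{K_\rho(X)}\le C\rho\,(r/\rho)^{(d+2)/p}N=C\rho^\alpha r^{1-\alpha}N .
\]
Campanato's criterion now yields \eqref{T1b}.
\end{proof}

\section{Lipschitz estimates and proof of Theorem \ref{T2}}

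Here $A$ is H\"older continuous, so \eqref{RH} holds in $\R^d$ with $q=\infty$. The
right-hand side is treated by the familiar telescoping of comparison solutions.

\begin{lemma}\label{tele}
Let $p>d+2$ and $\Pe u=F$ in an open cylinder $G$. For almost every $Y$ with
$K_R(Y)\subset G$,
\[
|\nabla u(Y)|\le C\big\{[\nabla u]_{K_R(Y)}+R[F]_{p,K_R(Y)}\big\}.
\]
\end{lemma}

\begin{proof}
Let $K^j=4^{-j}K_R(Y)$ and $\alpha=1-\frac{d+2}p>0$. Let $w_j$ solve $\Pe w_j=F$ in $K^j$ with
zero data. By \eqref{energy} and the inequalities of Poincar\'e and H\"older,
\[
a_j:=[\nabla w_j]_{K^j}\le C4^{-j}R[F]_{K^j}\le C4^{-j\alpha}R[F]_{p,K^0}.
\]
The function $u-w_0$ is a null solution in $K^0$, and $w_j-w_{j+1}$ is one in $K^{j+1}$. By
\eqref{RH}, their gradients are bounded by $C([\nabla u]_{K^0}+a_0)$ on $K^1$ and by
$C(a_j+a_{j+1})$ on $K^{j+2}$, respectively. Since
$u=(u-w_0)+\sum_{j<k}(w_j-w_{j+1})+w_k$ on $K^{k+1}$,
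\[
[\nabla u]_{K^{k+1}}\le C[\nabla u]_{K^0}+C\sum_{j\le k}a_j .
\]
Let $k\to\infty$ at a Lebesgue point $Y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $N=r^{-1}[u]_{2Q}+r[F]_{p,2Q}$, and let $r_1$ and $G$ be as in the proof of Theorem \ref{T1}.
By Lemmas \ref{ext} and \ref{tele}, $|\nabla u|\le CN$ almost everywhere on $K_{r_1}(X)$ for each
$X\in Q$. For $\rho\le r_1/2$, H\"older's inequality gives $\rho[F]_{K_{2\rho}(X)}\le CN$.
Hence $\inf_k[u-k]_{K_\rho(X)}\le C\rho N$ by Lemma \ref{poinc}, and Campanato's criterion
applies with $\alpha=1$.
\end{proof}

\section{Boundary estimates in a half-space}

We again assume only \eqref{ell} and \eqref{per}, and constants depend only on $d,m,\mu$.
Write $x=(x',x_d)$ and $K_r^+=K_r\cap\{x_d>0\}$.

\begin{theorem}\label{flat}
If $u$ is a null solution in $(K_2,\R^d_+)$, $0<r\le c$ and $\e\le r^2$, then
\[
[\nabla u]_{K_r}\le C[\nabla u]_{K_2}.
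\]
\end{theorem}

Inequality \eqref{sob2} takes care of the tangential variables. What is missing is a bound
for the energy in a thin layer.

\begin{lemma}\label{layer}
If $u$ is a null solution in $(K_1,\R^d_+)$, $\e\le c$ and $0<r\le1/8$, then
\[
\int_{K_{1/4}\cap\{x_d<r\}}|\nabla u|^2\le C\Big(r+\frac\e r\Big)\int_{K_1}|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
Normalize $\|\nabla u\|_{L^2(K_1)}=1$. Let $\Phi=(\Phi_1,\dots,\Phi_d)=A_\e\nabla u$ be the flux.
Let $S=S_0S_1\cdots S_{d-1}$ be the average over one period in $(x',t)$, and let $\widehat S_j$ be
the same product without $S_j$.

\emph{Step 1: the averaged normal flux.} Apply $S$ to the equation
$\partial_d\Phi_d=\partial_tu-\sum_{j=1}^{d-1}\partial_j\Phi_j$. Since
$D_j\Phi=A_\e\nabla D_ju$, we obtain
\[
\partial_d\,S\Phi_d=\widehat S_0D_0u-\sum_{j=1}^{d-1}\widehat S_j\big(A_\e\nabla D_ju\big)_j
\qquad\text{in }K_{1/2}^+ .
\]
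By Lemma \ref{diff}, the right-hand side has norm at most $C$ in $L^2(K^+_{1/2})$. The same is
true of $S\Phi_d$. Sobolev's inequality in the variable $x_d$ therefore shows that
\begin{equation}\label{W}
W(x',t)=\sup_{0<x_d<1/2}|S\Phi_d|\qquad\text{satisfies}\qquad \int W^2\,dx'dt\le C ,
\end{equation}
the integral being over $|x'|_\infty<1/2$, $|t|<1/4$.

\emph{Step 2: the cost of averaging.} Choose $\phi\in C_0^\infty(K_{1/3})$ with
$0\le\phi\le1$, equal to $1$ on $K_{1/4}$, and independent of $x_d$ for $|x_d|\le1/4$. Let
$g=\phi^2u$. By Poincar\'e's inequality and the equation, $g$ has norm at most $C$ in
$L^2(\R;H^1_0(\R^d_+))$, and so does $\partial_tg$ in $L^2(\R;H^{-1}(\R^d_+))$.
Consequently, for $|s|\le1$,
\[
\|g(\cdot+sz_0)-g\|_{L^2}^2
\le\|g(\cdot+sz_0)-g\|_{L^2H^1_0}\,\|g(\cdot+sz_0)-g\|_{L^2H^{-1}}\le C\e^2 .
\]
The same bound for the spatial shifts is immediate. Thus the adjoint $S^*$ satisfies
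\begin{equation}\label{Sg}
\|g-S^*g\|_{L^2}\le C\e .
\end{equation}

\emph{Step 3: the energy in the layer.} Put
\[
\rho=2r,\qquad \zeta=(1-x_d/\rho)_+,\qquad \Sigma=K_{1/2}^+\cap\{x_d<\rho\},\qquad
E=\int_\Sigma\phi^2\zeta|\nabla u|^2 .
\]
Test the equation with $\zeta g$. Since $\|u\|_{L^2(\Sigma)}\le\rho$, we get
\begin{align*}
\mu E&\le C\int_\Sigma\big(|u|^2+|u||\nabla u|\big)+\frac1\rho\int_\Sigma\Phi_d\cdot g\\
&\le C\rho+\frac1\rho\int_\Sigma\Phi_d\cdot(g-S^*g)+\frac1\rho\int_\Sigma S\Phi_d\cdot g .
\end{align*}
By \eqref{Sg}, the middle term is at most $C\e/\rho$. Because $u=0$ at $x_d=0$, we have
$\rho^{-1}\int_0^\rho|u|\,dx_d\le\int_0^\rho\zeta|\partial_du|\,dx_d$. So, by \eqref{W}, the last
term is at most
\[
\int_\Sigma W\phi\,\zeta|\partial_du|\le C\rho^{1/2}E^{1/2}.
\]
It follows that $E\le C(\rho+\e/\rho)$. This proves the lemma, as $\zeta\ge1/2$ for $x_d<r$.
\end{proof}

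\begin{proof}[\bf Proof of Theorem \ref{flat}]
Apply \eqref{sob2} to $\nabla u$, then Lemma \ref{layer} to each $D^Iu$, and then Lemma
\ref{diff}:
\[
\int_{K_r}|\nabla u|^2
\le Cr^{d+1}\Big(r+\frac\e r\Big)\sum_{I\subset\{0,\dots,d-1\}}\int_{K_1}|\nabla D^Iu|^2
\le Cr^{d+2}\int_{K_2}|\nabla u|^2 .\qedhere
\]
\end{proof}

\section{Boundary estimates in $C^1$ cylinders}

We now pass to a curved boundary, at the price of an arbitrarily small power. No
smoothness of $A$ is needed yet.

\begin{theorem}\label{decay}
Let $\Omega$ be a bounded $C^1$ domain, $X\in\partial\Omega\times\R$ and $\sigma>0$. If $u$ is a null
solution in $(K_R(X),\Omega)$ and $\e\le r\le R$, then
\[
[\nabla u]_{K_r(X)}\le C(R/r)^\sigma[\nabla u]_{K_R(X)},\qquad C=C(d,m,\mu,\sigma,\Omega).
\]
\end{theorem}

\begin{lemma}\label{near}
Let $0<\theta\le c(d,m,\mu)$ and $\eta=\exp(-\theta^{-(d+4)/2})$. Let $U\subset\R^d$ be open and
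suppose that
\begin{equation}\label{slab}
\{x_d\ge\eta\}\subset U\subset\{x_d>0\}\qquad\text{within }(-2,2)^d .
\end{equation}
If $\e\le\theta^2$ and $u$ is a null solution in $(K_2,U)$, then
$[\nabla u]_{K_{\theta/2}}\le C[\nabla u]_{K_2}$, where $C$ depends only on $d,m,\mu$.
\end{lemma}

\begin{proof}
Normalize $\|\nabla u\|_{L^2(K_2)}=1$ and put $\ell=|\log\eta|$. Since $u=0$ for $x_d\le0$, Hardy's
inequality gives $\|u/x_d\|_{L^2(K_2^+)}\le2$. Let $\zeta(x_d)$ be $0$ for $x_d\le\eta$, be $1$ for
$x_d\ge\sqrt\eta$, and be $2\ell^{-1}\log(x_d/\eta)$ in between. Thus $0\le\zeta'\le2/(\ell x_d)$.
For $\varphi\in C_0^\infty(K_2^+)$ we may test the equation for $u$ with $\zeta\varphi$. We find that
$\Pe(\zeta u)=g$ in $K_2^+$, where
\[
\langle g,\varphi\rangle=\int\zeta'\big\{A_\e(u\otimes e_d)\cdot\nabla\varphi
-(A_\e\nabla u)_d\cdot\varphi\big\}.
\]
Hardy's inequality for $u$ and for $\varphi$ shows that
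$|\langle g,\varphi\rangle|\le C\ell^{-1}\|\nabla\varphi\|_{L^2}$. Let $w$ solve $\Pe w=g$ in $K_2^+$
with zero data, so that $\|w\|_{L^2}+\|\nabla w\|_{L^2}\le C/\ell$. Then $v=\zeta u-w$ is a null
solution in $(K_2,\R^d_+)$, and
\[
\|\nabla v\|_{L^2(K_2)}\le C,\qquad
\|u-v\|_{L^2(K_2)}\le\|(1-\zeta)u\|_{L^2}+\|w\|_{L^2}\le2\sqrt\eta+C/\ell\le C/\ell .
\]
Poincar\'e's inequality and Theorem \ref{flat} give
$[v]_{K_\theta}\le\theta[\nabla v]_{K_\theta}\le C\theta$. By the choice of $\eta$,
\[
[u]_{K_\theta}\le C\theta+C\theta^{-(d+2)/2}/\ell\le C\theta .
\]
Now use \eqref{cacc}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{decay}]
Write $X=(\xi,t_0)$, and let $\theta,\eta$ be as in Lemma \ref{near} for the ellipticity constant
$\mu/4$. We may assume that $\eta\le\theta/2$. Let $\nu$ be the inner normal at $\xi$, and let $O$
be an orthogonal matrix with $Oe_d=\nu$. Fix an integer $N\ge12d^{3/2}/\eta$. Round the entries
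of $O$ to multiples of $1/N$, and call the result $P$. Then $NP$ is an integer matrix,
$\|P-O\|\le d/N$ and $\|P^{\pm1}\|\le2$. For $\rho>0$ change variables by
\[
x=\xi+\rho P\big(y-\tfrac\eta2e_d\big),\qquad t=t_0+\rho^2s .
\]
Let $\kappa=8\sqrt d$ and $\kappa\rho\le R$. The image of $K_2$ lies in $K_{\kappa\rho}(X)$, and the
image of $K_{\theta/2}$ contains $K_{\theta\rho/\kappa}(X)$.

In the variables $(y,s)$ the coefficient matrix is $P^{-1}A_\e P^{-T}$, with $P$ acting on the
spatial indices. It satisfies \eqref{ell} with $\mu/4$. Since $NP$ is an integer matrix, it has
period $\e'=N\e/\rho$ in each $y_j$ and period $\e'^2$ in $s$. Moreover, for $y\in(-2,2)^d$,
\[
\Big|\frac{(x-\xi)\cdot\nu}{\rho}-\Big(y_d-\frac\eta2\Big)\Big|
\le\frac dN\cdot3\sqrt d\le\frac\eta4 .
\]
So $y_d\ge\eta$ implies $(x-\xi)\cdot\nu\ge\eta\rho/4$, and $y_d\le0$ implies
$(x-\xi)\cdot\nu\le-\eta\rho/4$. As $\Omega$ is $C^1$, its preimage $U$ satisfies \eqref{slab}
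whenever $\rho\le\rho_0(\eta,\Omega)$. Hence Lemma \ref{near} applies for
$N\e/\theta^2\le\rho\le\rho_0$.

Put $\tau=\theta/\kappa^2$ and rename $\kappa\rho$ as $\rho$. We have shown that there is
$L=L(d,\theta,\Omega)\ge1/\tau$ such that
\begin{equation}\label{step}
[\nabla u]_{K_{\tau\rho}(X)}\le C_1[\nabla u]_{K_\rho(X)}
\qquad\text{for }L\e\le\rho\le R':=\min(R,1/L).
\end{equation}
The constant $C_1$ depends only on $d,m,\mu$, and not on $\theta$ or $N$. We may therefore fix
$\theta$ so small that $C_1\le\tau^{-\sigma}$.

Since $R\le2\diam\Omega$, we have $R\le CR'$, and the theorem is trivial if $r\ge R'$. Otherwise let
$k\ge0$ be the least integer with $\tau^kR'<Lr$. Then $r\le\tau^kR'$, and $k$ applications of
\eqref{step} give
\[
[\nabla u]_{K_r(X)}\le C[\nabla u]_{K_{\tau^kR'}(X)}
\le C\tau^{-k\sigma}[\nabla u]_{K_{R'}(X)}\le C(R/r)^\sigma[\nabla u]_{K_R(X)}.\qedhere
\]
\end{proof}

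\section{Boundary $W^{1,p}$ estimates and proof of Theorems \ref{T3} and \ref{T4}}\label{last}

In this section $A\in VMO_x$ and $\Omega$ is a bounded $C^1$ domain.

\begin{theorem}\label{RHb}
Inequality \eqref{RH} holds in $\Omega$ for every $2<q<\infty$.
\end{theorem}

\begin{proof}
Let $K$ have radius $R$. By \eqref{loc1} we may assume that $R>\e$, and we normalize
$[\nabla u]_{4K}=1$. Let $\delta(x)$ be the distance from $x$ to $\partial\Omega$ in the norm
$|\cdot|_\infty$. For $X=(x,t)\in K$ put $\rho=\max\{\e,\min(\delta(x),R)\}$. Then
\[
H(X)=[\nabla u]_{K_\e(X)}\le C[\nabla u]_{K_\rho(X)} .
\]
This is trivial if $\rho=\e$. If $\rho>\e$, the cube $K_\rho(X)$ misses $\partial\Omega\times\R$, so
either $u$ vanishes on it or Theorem \ref{int} applies.

If $\rho=R$, it follows that $H(X)\le C$. If $\rho<R$, then $\delta(x)\le\rho$. Let
$X'=(\xi,t)$, where $\xi\in\partial\Omega$ is nearest to $x$. Then
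$K_\rho(X)\subset K_{2\rho}(X')$ and $K_{2R}(X')\subset4K$, so Theorem \ref{decay} gives
$H(X)\le C(R/\rho)^\sigma$. Taking $\sigma=1/(2q)$, we have in both cases
\[
H(X)^q\le C\big(1+R/\delta(x)\big)^{1/2}.
\]
The average of the right-hand side over $K$ is bounded, because
$|K\cap\{\delta<sR\}|\le Cs|K|$ for $0<s<1$. The result now follows from \eqref{loc2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Extend $u$ and $f$ by zero outside $\Omega$, so that $\Pe u=\dv f$ in $(2Q,\Omega)$ with
$Q=Q_r(x_0,t_0)$. By Theorem \ref{RHb}, Theorem \ref{real} is available in $\Omega$. Lemmas
\ref{poinc} and \ref{ext} hold there too. The proof of Theorem \ref{T1} thus applies without
change and gives \eqref{T1a} and \eqref{T1b} for the extended functions. These imply the stated
estimates, since $|\Omega_r|$ and $|\Omega_{2r}|$ are comparable to $r^{d+2}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
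Norms are taken over $\Omega\times(0,T)$. By Poincar\'e's inequality and the Hahn--Banach theorem,
$F=\dv f$ with $\|f\|_{L^p}\le C\|F\|_{L^p(0,T;W^{-1,p}(\Omega))}$. So the estimate to be proved is
\begin{equation}\label{glob}
\|\nabla u\|_{L^p}\le C\|f\|_{L^p}.
\end{equation}

Let $p\ge2$. Put $f=0$ for $t\notin(0,T)$, let $u$ be the energy solution for $t>0$, and put $u=0$
for $t<0$. For $p=2$, \eqref{glob} is \eqref{energy}. For $p>2$, cover $\Omega\times(0,T)$ by
finitely many cubes of radius $\frac18\diam\Omega$. Theorem \ref{real} and \eqref{energy} give
$\|\nabla u\|_{L^p}\le C\{\|f\|_{L^2}+\|f\|_{L^p}\}$, which is \eqref{glob}. As $\Omega$ is $C^1$, it
follows that $u\in L^p(0,T;W_0^{1,p}(\Omega))$. Uniqueness holds already in the energy class.

Let $p<2$, and let $u\in L^p(0,T;W_0^{1,p}(\Omega))$ be any solution. Given $g\in L^{p'}$, solve
\[
-\partial_tv-\dv(A_\e^*\nabla v)=\dv g,\qquad v(\cdot,T)=0,
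\]
with zero lateral values. After reversal of time the coefficients are a translate of
$A^*(y,-s)$, which satisfies our hypotheses. Hence $\|\nabla v\|_{L^{p'}}\le C\|g\|_{L^{p'}}$ by the
previous case. Testing each equation with the other solution gives
$\int g\cdot\nabla u=\int f\cdot\nabla v$. This proves \eqref{glob}, and with it uniqueness.
Existence follows from \eqref{glob} on approximating $f$ in $L^p$ by functions in $L^2$.
\end{proof}

\end{document}
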